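\documentclass[a4paper,12pt]{amsart}
\usepackage{palatino,amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[theo]{Fact}
\newtheorem{remas}[theo]{Remarks}

\def\kbar{{\overline k}}
\def\Xbar{{\bar X}}
\def\Gal{{\rm Gal}}
\def\calo{{\mathcal O}}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\F{{\bf F}}
\def\Het{H_{\textup{\'et}}}

\title[Cohomology over the maximal cyclotomic extension]{A short proof of
finiteness of cohomology over the maximal cyclotomic extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of R\"ossler and Szamuely says that, in odd degree, only finitely many
classes in the geometric \'etale cohomology with $\Q/\Z$-coefficients of a
smooth proper variety over a number field are invariant over the maximal
cyclotomic extension. We give a short proof in which Faltings' Hodge--Tate
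decomposition and Tate's theorem on abelian representations are replaced by a
pigeonhole argument with three primes. Almost all primary components are
disposed of at once by a single Frobenius element.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field with algebraic closure $\kbar$, and let
$K\subset\kbar$ be generated over $k$ by the roots of unity. The group of
$K$-points of an abelian variety over $k$ need not be finitely generated, but
Ribet \cite{ribet} showed that its torsion subgroup is finite. R\"ossler and
Szamuely (\cite{rs}, Theorem 1.2) recognized this as the degree one case of a
statement about \'etale cohomology.

\begin{theo}[R\"ossler--Szamuely]\label{main}
Let $X$ be a smooth proper variety over $k$. Write $\Xbar=X\times_k\kbar$ and
$G=\Gal(\kbar|K)$. Then $\Het^i(\Xbar,\Q/\Z(j))^G$ is finite for every odd $i$
and every integer $j$.
\end{theo}

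The purpose of this note is to simplify the proof. As in \cite{ribet} and
\cite{rs}, there are two things to show: that $G$ has no nonzero invariants in
$p$-adic cohomology for any $p$, and that it has none in mod $p$ cohomology for
large $p$.

In \cite{rs} the $p$-adic statement is reduced to a local one at $p$ by means of
the local monodromy theorem and a lemma of Ribet on subextensions of $K|k$. It
is then deduced from the Weil conjectures and two further deep results:
Faltings' Hodge--Tate decomposition, which is needed also at places of bad
reduction, and Tate's theorem on abelian Hodge--Tate representations. The
theorem has since been extended to Kummer extensions by Murotani and Ozeki
\cite{mo} and by Lombardo and Szamuely \cite{ls}. The latter paper, which treats
the maximal Kummer extension, takes the same route at this point.

We prove the $p$-adic statement {\em from the Weil conjectures alone}. The idea
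is to look at Frobenius elements over split primes $q$ that act trivially modulo
$p^2$. If there are invariants, a counting argument shows that such an element
has a square root of $q^i$ as an eigenvalue. As $i$ is odd, this square root is
irrational, so its negative is an eigenvalue too. But they cannot both be
congruent to $1$ modulo $p^2$.

The counting argument, which we give in full, is classical: it proves a case of
the $p$-adic six exponentials theorem of Lang \cite{lang} and Serre
\cite{serreexp}. The use of that theorem for Galois characters is due to Serre
(\cite{serreab}, III.3). The closest result we know of is that of B\"ockle and
Hui (\cite{bh}, Theorem 1.1), who derive from a transcendence theorem of
Waldschmidt that abelian summands of rational semisimple representations are
locally algebraic. Their theorem would also yield the $p$-adic statement, but we
do not need it.

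For the mod $p$ statement we keep the ingredients of \cite{rs}, namely uniform
local monodromy and the bound on tame inertia weights, and shorten the argument.
By choosing one Frobenius element in advance we get a nonzero integer that is
divisible by every large $p$ for which there are invariants. Neither half of the
proof uses Ribet's lemma or requires enlarging $k$.

\section{Preliminaries on the Galois action}

Since $G$ acts trivially on roots of unity, we may take $j=0$. We fix the odd
integer $i$ and put $\Gamma=\Gal(\kbar|k)$ and $V_p=\Het^i(\Xbar,\Q_p)$. Let
$T_p\subset V_p$ be the image of $\Het^i(\Xbar,\Z_p)$. By comparison with
singular cohomology, the $\Z_p$-modules $\Het^r(\Xbar,\Z_p)$ are finitely
generated, and for almost all $p$ they are all torsion free. For such $p$ we have
$T_p/pT_p=\Het^i(\Xbar,\Z/p\Z)$.

We start with the usual reduction (compare \cite{rs}, Proposition 2.1).

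\begin{lem}\label{red}
Theorem \ref{main} follows from the two assertions below.
\begin{enumerate}
\item[\rm (A)] $V_p^G=0$ for every $p$.
\item[\rm (B)] $(T_p/pT_p)^G=0$ for almost all $p$.
\end{enumerate}
\end{lem}

\begin{proof}
In the exact sequence
$$
0\to\bigoplus_p V_p/T_p\to \Het^i(\Xbar,\Q/\Z)\to
\bigoplus_p\Het^{i+1}(\Xbar,\Z_p)_{\rm tors}\to 0
$$
the last group is finite. An element of order $p^n>1$ in $(V_p/T_p)^G$ gives a
vector $x_n\in T_p\setminus pT_p$ fixed by $G$ modulo $p^nT_p$. Hence
$(V_p/T_p)^G=0$ for almost all $p$, by (B). If $(V_p/T_p)^G$ were infinite for
some $p$, there would be such an $x_n$ for every $n$. A limit point of the $x_n$
in the compact set $T_p\setminus pT_p$ would then contradict (A).
\end{proof}

For a finite place $v$ of $k$, let $I_v\subset\Gamma$ be an inertia group,
$F_v\in\Gamma$ a geometric Frobenius element, and $Nv$ the order of the residue
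field. We call $v$ {\em good} if $X$ has a smooth proper model at $v$; almost all
places are good. Let
$$
\chi=(\chi_\ell)_\ell:\ \Gamma\to\widehat\Z^\times=\prod_\ell\Z_\ell^\times
$$
be the {\em inverse} of the cyclotomic character. It has kernel $G$ and open
image. If $v$ lies over $\ell$, then $\chi_p(F_v)=Nv$ for $p\ne\ell$. Moreover,
$\chi(I_v)$ is an open subgroup of the factor $\Z_\ell^\times$, and is the whole
factor if $\ell$ is unramified in $k$.

Here are the three results we quote. Only the first is used for (A).

\begin{fact}[Weil conjectures]\label{weil}
Let $v$ be good, and let $p$ be a prime not below $v$. Then $I_v$ acts trivially
on $V_p$, and the characteristic polynomial $P_v$ of $F_v$ on $V_p$ lies in
$\Z[t]$ and does not depend on $p$. Its complex roots have absolute value
$(Nv)^{i/2}$. This is (\cite{deligne}, Corollaire 3.3.9) together with smooth
and proper base change.
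\end{fact}

\begin{fact}[Uniform local monodromy]\label{mono}
For each finite place $v$ there is an open subgroup $J_v\subset I_v$ that acts
unipotently on $V_p$ for all $p$ not below $v$ (\cite{berthelot}, Proposition
6.3.2). For good $v$ we take $J_v=I_v$.
\end{fact}

\begin{fact}[Tame inertia]\label{tame}
Let $p>i+1$ be unramified in $k$, and let $v$ be a good place above $p$. Then
$I_v$ acts on any $I_v$-stable line in $\Het^i(\Xbar,\Z/p\Z)$ by
$\chi_p^n \bmod p$ for some $0\le n\le i$. Indeed, the tame inertia weights of
the dual module lie in $[0,i]$ by (\cite{caruso}, Th\'eor\`eme 1.2), and the
fundamental character of level one is the mod $p$ cyclotomic character
(\cite{serrepg}, \S1, Corollary to Proposition 8). This case of Caruso's theorem
goes back to \cite{fola} and \cite{fome}.
\end{fact}

We shall make two simple observations serve for both (A) and (B).

First, let $M$ be $V_p$ or $T_p/pT_p$, and suppose $M^G\neq0$. The group $\Gamma$
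acts on $M^G$ through the abelian group $\chi(\Gamma)$, so it has a common
eigenvector over some finite extension $E$ of $\Q_p$, respectively $\F_p$. It
acts on this vector by $\psi\circ\chi$ for a continuous character
$\psi:\chi(\Gamma)\to E^\times$. We call $\psi$ an {\em eigencharacter} of $M$.

Second, let $\Gamma'\subset\Gamma$ be an open subgroup. Infinitely many primes
split completely in its fixed field. Hence there are infinitely many primes $q$
lying below a good place $w$ with
\begin{equation}\label{split}
Nw=q\qquad\text{and}\qquad F_w\in\Gamma'.
\end{equation}

\section{Why the degree cannot be odd}

We now establish (A) and (B), beginning with the former.

\begin{prop}\label{padic}
For every prime $p$ we have $V_p^G=0$.
\end{prop}

The proof rests on the following lemma. For a finite extension $E|\Q_p$, recall
that the logarithm identifies $1+p^2\calo_E$ with $p^2\calo_E$, also when $p=2$.
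In particular, $1+p^2\calo_E$ is a torsion free pro-$p$ group.

\begin{lem}\label{three}
Let $U_p\subset 1+p^2\Z_p$ be an open subgroup and $\psi:U_p\to1+p^2\calo_E$ a
continuous homomorphism. Let $q_1,q_2,q_3\in U_p$ be distinct prime numbers such
that the $\psi(q_r)$ are algebraic integers. Then there are integers $a,b$, not
both zero, with $q_r^a\psi(q_r)^b=1$ for $r=1,2,3$.
\end{lem}

\begin{proof}
We use Schneider's method. Let $L\subset E$ be the number field generated by the
$\psi(q_r)$, and $d$ its degree. For $y\in L$ let $\|y\|$ be the largest absolute
value of a complex conjugate of $y$. Distinct points of the lattice $\calo_L$ are
at distance at least $1$ for this norm, so at most $(2B+1)^d$ of them satisfy
$\|y\|\le B$.

Let $S_m$ be the set of the $m^3$ integers $q_1^{e_1}q_2^{e_2}q_3^{e_3}$ with
$0\le e_r<m$. Take a large fourth power $n$, put $D=n^{7/4}$, and consider the
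functions on $U_p$ of the form
$$
f(x)=\sum_{0\le a,b<D}\lambda_{ab}\,x^a\psi(x)^b,
\qquad \lambda_{ab}\in\Z,\quad|\lambda_{ab}|\le 2^{Dn}.
$$
Fix $c\geq 1$ such that $x\le c^m$ and $\|\psi(x)\|\le c^m$ for all $m$ and all
$x\in S_m$. With $C=8c^2$ we then have
\begin{equation}\label{size}
f(x)\in\calo_L\quad\text{and}\quad\|f(x)\|\le C^{Dm}
\qquad\text{for } x\in S_m,\ m\ge n.
\end{equation}
So these functions have at most $(3C)^{dDn^4}$ different restrictions to $S_n$,
while there are more than $2^{D^3n}$ systems of nonnegative coefficients. Since
$Dn^4=n^{23/4}$ and $D^3n=n^{25/4}$, for large $n$ two systems give the same
restriction. Their difference defines an $f$ that vanishes on $S_n$ and has a
nonzero coefficient.

Suppose the lemma is false. Then the $x^a\psi(x)^b$ are distinct characters of
the monoid $\bigcup_m S_m$, and hence linearly independent on it. Thus there is
an $m\ge n$ such that $f$ vanishes on $S_m$ but takes a value $y\neq0$ on
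$S_{m+1}$.

We claim that $y\in p^{m^3}\calo_E$. For $u\in1+p^2\calo_E$ and $z\in\Z_p$, the
expansion
$$
u^z=\sum_{h\ge0}\frac{(p^{-1}\log u)^h}{h!}\,(pz)^h
$$
is a power series in $pz$ with coefficients in $\calo_E$. Apply this to a
topological generator $\gamma$ of $U_p$ and to $\psi(\gamma)$. We find that
$f(\gamma^z)=\Phi(pz)$ for some $\Phi\in\calo_E[[t]]$. The points of $S_m$ give
$m^3$ distinct zeros $t_s\in p\Z_p$ of $\Phi$. Therefore $\prod_s(t-t_s)$
divides $\Phi$ in $\calo_E[[t]]$, and the claim follows.

The nonzero integer $N_{L|\Q}(y)$ is a multiple of $y$ in
$\calo_L\subset\calo_E$, so it is divisible by $p^{m^3}$. By (\ref{size}),
$$
p^{m^3}\le|N_{L|\Q}(y)|\le C^{dD(m+1)}\le C^{2dm^{11/4}}.
$$
As $m\ge n$, this is absurd for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{padic}]
Suppose $V_p^G\ne0$, and let $\psi:\chi(\Gamma)\to E^\times$ be an
eigencharacter of $V_p$. Let $\Gamma_0\subset\Gamma$ be the open subgroup acting
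trivially on $T_p/p^2T_p$. All eigenvalues of elements of $\Gamma_0$ on $V_p$
are congruent to $1$ modulo $p^2$. Choose an open subgroup $U=\prod_\ell U_\ell$
of $\widehat\Z^\times$ contained in $\chi(\Gamma_0)$, with
$U_p\subset1+p^2\Z_p$. Then $\psi$ maps $U$ into the torsion free pro-$p$ group
$1+p^2\calo_E$. For $\ell\ne p$ the group $U_\ell$ has a pro-$\ell$ subgroup of
finite index, so $\psi$ kills it. By continuity, $\psi|_U$ factors through the
projection to $U_p$.

Apply (\ref{split}) to $\Gamma'=\Gamma_0\cap\chi^{-1}(U)$ to get three good
places $w_r$ over distinct primes $q_r\ne p$. We view $q_r=\chi_p(F_{w_r})$ as an
element of $U_p$. Then $\psi(q_r)=\psi(\chi(F_{w_r}))$ is a root of $P_{w_r}$,
so it is an algebraic integer and Lemma \ref{three} applies.

Writing $w=w_1$, $q=q_1$ and $\alpha=\psi(q)$, we obtain $q^a\alpha^b=1$ with
$(a,b)\neq(0,0)$. Taking complex absolute values gives $2a+ib=0$ by Fact
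\ref{weil}. Hence $b\ne0$ and $(\alpha^2/q^i)^b=1$. Since $\alpha^2/q^i$ lies in
the torsion free group $1+p^2\calo_E$, it follows that $\alpha^2=q^i$.

Now $q$ is prime and $i$ is odd, so $t^2-q^i$ is irreducible over $\Q$. It
therefore divides $P_w$, and both $\alpha$ and $-\alpha$ are eigenvalues of
$F_w\in\Gamma_0$. Thus $1\equiv\alpha\equiv-1$ modulo $p^2$, a contradiction.
\end{proof}

It remains to deal with (B).

\begin{prop}\label{modp}
For almost all primes $p$ we have $(T_p/pT_p)^G=0$.
\end{prop}

\begin{proof}
For each prime $\ell$ choose a place $v$ above it and put $U_\ell=\chi(J_v)$,
with $J_v$ as in Fact \ref{mono}. This is an open subgroup of $\Z_\ell^\times$,
equal to $\Z_\ell^\times$ if $v$ is good and $\ell$ is unramified in $k$. So
$U=\prod_\ell U_\ell$ is an open subgroup of $\chi(\Gamma)$. By (\ref{split}) we
may fix a good place $w$ of prime norm $q$ with $\chi(F_w)\in U$. The integer
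$$
R=P_w(1)\,P_w(q)\cdots P_w(q^i)
$$
is nonzero, because the roots of $P_w$ have absolute value $q^{i/2}$ and $i$ is
odd.

Discarding finitely many primes, we may assume that $p\ne q$, that $p>i+1$, that
all places above $p$ are good and unramified over $\Q$, and that
$T_p/pT_p=\Het^i(\Xbar,\Z/p\Z)$. We show that if $(T_p/pT_p)^G\ne0$, then $p$
divides $R$.

Let $\psi$ be an eigencharacter of $T_p/pT_p$. For $v$ not above $p$ the group
$J_v$ acts unipotently on $T_p/pT_p$, so $\psi$ kills $U_\ell$ for all
$\ell\neq p$. Having order prime to $p$, it also kills $1+p\Z_p\subset U_p$.
Hence there is an integer $n$ with $\psi(u)=u_p^n\bmod p$ for all
$u=(u_\ell)\in U$. These values lie in $\F_p$, so $T_p/pT_p$ itself contains a
line on which $\chi^{-1}(U)$ acts by $\chi_p^n$. The group $\chi^{-1}(U)$
contains an inertia group above $p$, so by Fact \ref{tame} we may take
$0\le n\le i$. It also contains $F_w$, which therefore has the eigenvalue $q^n$
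on $T_p/pT_p$. Thus $p$ divides $P_w(q^n)$.
\end{proof}

By Lemma \ref{red}, the proof of Theorem \ref{main} is complete.

\begin{remas}${}$\smallskip

\noindent 1. The proof of Proposition \ref{padic} uses nothing about the places
above $p$ or the places of bad reduction. It applies to any continuous $p$-adic
representation of $\Gamma$ on which almost every $F_v$ has a characteristic
polynomial in $\Z[t]$ whose roots have absolute value $(Nv)^{i/2}$, with $i$
odd.\smallskip

\noindent 2. The comparison of a tame inertia weight with a Frobenius eigenvalue
at the end of the proof of Proposition \ref{modp} is taken from (\cite{rs},
Proposition 3.4), which in turn is modelled on \cite{ribet}. What is different
here is the condition $\chi(F_w)\in U$. It makes the ramification away from $p$
invisible to $F_w$, so there is no need to remove that ramification by extending
$k$, or to determine the field cut out by the eigencharacter.
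\end{remas}

\end{document}
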